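\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheoremstyle{paren}{\topsep}{\topsep}{\itshape}{}{\scshape}{.}{ }%
  {\thmname{#1}\thmnumber{ (#2)}\thmnote{ {\normalfont(#3)}}}
\theoremstyle{paren}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem*{Theorem*}{Theorem}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathfrak F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
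\newcommand{\cW}{\mathcal W}
\newcommand{\spr}[1]{\langle #1\rangle}
\newcommand{\LE}{\mathsf{LE}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\past}{past}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Near}{Near}
\begin{document}
\title{\textbf{The component graph of the uniform spanning forest\\ with drift: subgraphs and rigidity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give $\Z\times\Z^d$ conductances that grow exponentially along the first axis, and contract each tree of the uniform spanning forest to a point. Martinez Dibene proved that the resulting component graph has diameter $\lceil (d-2)/4\rceil$. We replace the paths in this theorem by arbitrary finite graphs. An explicit exponent decides whether a graph can be attached to every choice of trees, and otherwise gives the decay of the probability that it can be attached to distant ones. We then show that for $d\ge7$, which is exactly when it is not complete, the component graph has no non-trivial automorphism and the law of its isomorphism class has no atoms. The proof also applies, without drift, to all transitive graphs of polynomial growth of degree at least nine, and so establishes a conjecture of Hutchcroft and Peres. We finally disprove their conjecture that the dimension determines the first-order theory of the component graph.
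\end{abstract}

\tableofcontents

\section{Introduction}
\begin{center}
\emph{The positive constants $c$ and $C$ may change from line to line. They may depend on the network and on the other data held fixed in a statement, but never on positions or scales.}
\end{center}
Pemantle \cite{Pe} showed that the uniform spanning forest of $\Z^d$ is one tree for $d\le4$ and has infinitely many trees otherwise. Benjamini, Lyons, Peres and Schramm \cite{BLPS} developed the theory on general networks. When there are many trees, their arrangement is described by the component graph, in which two trees are adjacent if a lattice edge runs between them. Benjamini, Kesten, Peres and Schramm \cite{BKPS} found that on $\Z^d$ this graph has diameter $\lceil(d-4)/4\rceil$.

Martinez Dibene studied $\Z\times\Z^d$ with a drift along the first axis. The main theorem of that work \cite[sect.~7.4]{MD} is that the diameter is then $\lceil(d-2)/4\rceil$. The diameter tells us which paths fit between two arbitrary trees. We answer the same question for every finite graph, and then show that the answer is far from determining the component graph.

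\subsection{Basic definitions}
The network $\Gamma$ will be of one of two types. Each comes with a metric $\rho$ whose balls of radius $R\ge1$ have $\asymp R^\delta$ vertices, for an integer $\delta\ge5$.
\begin{description}
\item[(A)] $\Gamma=\Gamma_d(\lambda)$, with $d\ge3$ and $\lambda>0$. This is the nearest-neighbour lattice $\Z\times\Z^d$, where the edge between $(n,x)$ and $(n',x')$ has conductance $e^{\lambda\max(n,n')}$. Here
\[
\rho\big((n,x),(n',x')\big)=\max\big(|n-n'|^{1/2},\|x-x'\|\big),\qquad \delta=d+2.
\]
\item[(B)] $\Gamma$ is a connected, locally finite, vertex-transitive graph with unit conductances and polynomial growth of degree $\delta$. Here $\rho$ is the graph distance.
\end{description}
Unless $\rho$ is named, distances and balls $B(x,\ell)$ refer to the graph distance. Put
\[
\kappa=\delta-4,\qquad \spr{xy}=\max(1,\rho(x,y)),\qquad g(x,y)=\spr{xy}^{-\kappa-2}.
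\]
The \textbf{spread} $\spr W$ of a finite set $W$ is the minimum, over all trees with vertex set $W$, of the product of $\spr{xy}$ over the edges. Moving the points of $W$ by bounded distances changes it by a bounded factor.

Let $\F$ be the wired uniform spanning forest of $\Gamma$; it coincides with the free one. For an integer $r\ge1$, the \textbf{component graph} $\cC_r$ has the trees of $\F$ as vertices, two distinct trees being adjacent if their distance is at most $r$. We write $D(z,z')$ for the distance in $\cC_1$ between the trees of $z$ and $z'$. An \textbf{embedding} of one graph in another is an injection of the vertices that sends edges to edges.

\subsection{Wilson's algorithm and the results we quote}
Wilson's algorithm rooted at infinity \cite{Wi}, \cite[Theorem 5.1]{BLPS} samples $\F$ as follows. Take the vertices in any order. From each, run an independent network random walk until it meets the branches already drawn (for ever, if it does not), and add its loop-erasure $\LE$ as a new branch. This gives every vertex an outgoing \textbf{arrow}. Following the arrows from $x$ gives the \textbf{ray} of $x$, and $\past(x)$ is the set of vertices whose rays contain $x$.

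Let $p$ be the transition kernel of the walk and $G$ its Green's function. We use the following facts.
\begin{description}
\item[(K1)] Bounded harmonic functions are constant. Almost surely every tree has one end; that is, every past is finite.
\item[(K2)] $G\le Cg$. In type (A), also $G(0,(n,x))\ge cn^{-d/2}e^{-C\|x\|^2/n}$ when $n\ge\max(1,\|x\|)$.
\item[(K3)] A finite set $W$ lies in a single tree with probability at most $C\spr W^{-\kappa}$, where $C$ depends on $|W|$. In type (A), two vertices $x,y$ lie in the same tree with probability at least $c\spr{xy}^{-\kappa}$.
\end{description}
For type (A) these are in \cite{MD}: see sects.~3.2 and 5 for (K1), sect.~2 for (K2), and sect.~6 for (K3). For type (B) see \cite{LMS}, \cite[sect.~1]{H18} and \cite[sect.~2.4]{HP}. By (K3) there are infinitely many trees. In both types the underlying graph is amenable, and the law of $\F$ is invariant under a transitive unimodular group of graph automorphisms. Hence the mass-transport principle applies \cite[Ch.~8]{LP}.

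\subsection{Definition of the exponent and summary of this paper}
Let $H$ be a finite simple graph with a non-empty set $\partial V$ of \textbf{boundary} vertices. For a set $X$ of edges, let $V_X$ be the set of their endpoints. For a family $\cQ$ of such sets, put
\begin{equation}\label{eq:w}
V_\cQ=\bigcup_{X\in\cQ}V_X,\qquad
w(\cQ)=\sum_{X\in\cQ}\big(\kappa|V_X|-\delta\big)-\kappa|V_\cQ\setminus\partial V|.
\end{equation}
Define
\[
\alpha(H)=\min_{\cP}\ \max_{\cQ\subseteq\cP}w(\cQ),
\]
where $\cP$ runs over the partitions of the edge set of $H$. Since $w(\varnothing)=0$, this is a non-negative integer.

After two preparatory sections, we prove the following in sect.~\ref{sec:sub}.
\begin{Theorem*}[Theorem (\ref{thm:sub})]
Consider $\Gamma_d(\lambda)$ with $d\ge3$. If $\alpha(H)=0$, then a.s.\ every injection of $\partial V$ into the set of trees extends to an embedding of $H$ in $\cC_r$. If $\alpha(H)>0$, then a.s.\ some injection does not extend, and for the trees of points at mutual $\rho$-distances of order $R$ an extension exists with probability $R^{-\alpha(H)+o(1)}$.
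\end{Theorem*}
A path of $k$ edges, with its endpoints as boundary, has $\alpha=\max(0,d-2-4k)$. This case is the diameter theorem of \cite{MD}, which our proof does not use. Other graphs see more. For instance, the diameter is $2$ for $d=7,8,9$, but the largest $k$ such that any $k$ trees have a common neighbour is $5,3,2$, respectively.

For $3\le d\le6$ the component graph is complete, so it is deterministic and every permutation is an automorphism. In sect.~\ref{sec:rigid} we show that the opposite holds in all higher dimensions.
\begin{Theorem*}[Theorem (\ref{thm:rigid})]
Let $\Gamma$ be $\Gamma_d(\lambda)$ with $d\ge7$, or of type {\normalfont(B)} with $\delta\ge9$, and let $r\ge1$. Almost surely $\cC_r$ has no non-trivial automorphism. It is isomorphic to any given graph with probability zero.
\end{Theorem*}
The proof has two halves. First, any finite set of trees lies in a highly connected finite subgraph, and such a subgraph has only finitely many copies through two given trees. This lets us compare degrees under an isomorphism, although all degrees are infinite. Second, inside any event of positive probability we can raise the degree of a chosen tree by turning one distant arrow.

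Section~\ref{sec:tri} shows that even a simple property of $\cC_r$ can depend on more than the dimension.
\begin{Theorem*}[Theorem (\ref{thm:tri})]
On $\Gamma_d(\lambda)$ with $d\ge11$, and on $\Z^\delta$ with $\delta\ge13$, the statement ``every edge lies in a triangle'' is a.s.\ false in $\cC_1$ and a.s.\ true in $\cC_2$.
\end{Theorem*}

\subsubsection{The work of Hutchcroft and Peres}
The closest earlier work is \cite{HP}, which treats type (B). In our notation, its Theorem 1.4 says that every injection of $\partial V$ a.s.\ extends to an embedding if and only if $\alpha(H)=0$. Thus the criterion in our first theorem is theirs, and so is the plan of combining moment estimates with a zero-one law. Their theorem does not cover $\Gamma_d(\lambda)$, whose Green's function decays exponentially outside a parabolic region. What we add to it is the drifted case and the exponent.

Our other two theorems are new without drift as well. Hutchcroft and Peres conjectured the second one for type (B) in \cite[sect.~6]{HP}. They also conjectured there that the first-order sentences true in $\cC_r$ depend only on $\delta$, and not on the graph or on $r$. The third theorem refutes this for every $\delta\ge13$. We do not decide it for $9\le\delta\le12$.

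We borrow several other ideas. Proposition (\ref{prop:power}) is power counting in the manner of Weinberg \cite{We}. Proposition (\ref{prop:01}) is Hutchcroft's zero-one law \cite{H18}. Section~\ref{sec:rigid} adapts a counting argument of Lov\'asz and Yemini \cite{LY}, a theorem of Mader \cite{Ma}, and the use of distant pivotal sites by Lyons and Schramm \cite{LS}.

\section{Some estimates of sums}
Splitting into dyadic shells around $x$ and $z$ gives
\begin{equation}\label{eq:conv}
\sum_y\spr{xy}^{-a}\spr{yz}^{-b}\le C\spr{xz}^{\delta-a-b}\qquad(0<a,b<\delta<a+b).
\end{equation}
In particular,
\begin{equation}\label{eq:gg}
\sum_y g(x,y)g(y,z)\le C\spr{xz}^{-\kappa},
\end{equation}
so two independent walks a.s.\ have finitely many common vertices.

\begin{Proposition}[as in {\cite[Proposition 2.2]{HP}}]\label{prop:prod}
The probability that given finite sets $W_1,\dots,W_k$ lie in $k$ distinct trees, one set in each, is at most $C\prod_i\spr{W_i}^{-\kappa}$.
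\end{Proposition}
\begin{proof}
Run Wilson's algorithm on $W_1$, then on $W_2$, and so on. On the event in question, no walk from $W_i$ is stopped by a branch from an earlier set. So the walks from $W_i$, used alone, would also join $W_i$ into one tree. These $k$ events are independent, and (K3) applies to each.
\end{proof}

We need to sum such products. Let $(V_i)_{i\in I}$ be a finite family of sets with finite union $V$, and call some non-empty set of indices the \textbf{pins}. For a configuration $x=(x_i)_{i\in I}$ of vertices of $\Gamma$, put
\[
\Pi(x)=\prod_{v\in V}\spr{\{x_i: v\in V_i\}}^{-\kappa}.
\]
For $j\ge0$, let $\cR_j$ be the partition of $I$ generated by the relation $\rho(x_i,x_{i'})\le2^j$. We call $(\cR_j)_{j\ge0}$ the \textbf{profile} of $x$. If a partition $\cR$ of $I$ has $n(\cR)$ blocks without pins, define
\[
\cost(\cR)=\kappa\sum_{J\in\cR}\Big|\bigcup_{i\in J}V_i\Big|-\kappa|V|-\delta\, n(\cR).
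\]
Costs are integers, and the trivial partition $\{I\}$ has cost zero.

\begin{Proposition}\label{prop:power}
Fix the positions of the pins and a profile $(\cR_j)$. The sum of $\Pi(x)$ over the corresponding configurations is at most $C\,2^{-\sum_j\cost(\cR_j)}$.
\end{Proposition}
\begin{proof}
Let $m_j(v)$ be the number of blocks of $\cR_j$ containing an index $i$ with $v\in V_i$. A tree on $\{x_i:v\in V_i\}$ has at least $m_j(v)-1$ edges of $\rho$-length above $2^j$. Hence
\[
\Pi(x)\le C\,2^{-\kappa\sum_j\sum_v(m_j(v)-1)},\qquad\text{and}\qquad \sum_vm_j(v)=\sum_{J\in\cR_j}\Big|\bigcup_{i\in J}V_i\Big|.
\]
To count configurations, order $I$ with the pins first. For $i$ not a pin, let $t_i$ be the number of $j$ for which $i$ is the first element of its block in $\cR_j$. Then $x_i$ is within $\rho$-distance $|I|2^{t_i}$ of an earlier point, which leaves at most $C2^{\delta t_i}$ choices. Finally, $\sum_it_i=\sum_jn(\cR_j)$.
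\end{proof}

A profile is determined by the partitions occurring in it, for which there are boundedly many choices, and by the number of repetitions of each non-trivial one. Summing over the repetitions of a partition of positive cost gives a convergent geometric series.

\section{Finite modifications of the forest}
By a \textbf{forest} we now mean a choice of one arrow at each vertex, with no oriented cycles and with finite pasts. A \textbf{finite modification} changes the arrows on a finite set $K$ without creating a cycle. Only the finitely many vertices in the past of $K$ have their rays changed. So each new tree differs by finitely many vertices from exactly one old tree, and we give the two the same name. Only finitely many edges of $\cC_r$ change. Let $p_*>0$ be the least transition probability along an edge.

\subsection{Changing finitely many arrows}
The next statement is a form of update-tolerance; compare \cite{H16}.
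\begin{Proposition}\label{prop:gibbs}
Given the arrows of $\F$ outside a finite set $K$, those in $K$ are distributed as independent steps of the walk, conditioned to create no cycle. Consequently:
\begin{enumerate}
\item if every forest in an event $\cA$ can be turned into one in an event $\cB$ by changing arrows in $K$, then $\Prob(\cB)\ge p_*^{|K|}\Prob(\cA)$;
\item an almost sure property of $\F$ a.s.\ holds for all its finite modifications.
\end{enumerate}
\end{Proposition}
\begin{proof}
In a finite wired graph, the probability of an oriented spanning tree is proportional to the product of $p$ over its arrows, so the statement holds there. The conditional law depends only on whether and where the ray of each neighbour $y$ of $K$ first enters $K$. That ray is a loop-erased walk. By transience, the probability that it enters $K$ after leaving $B(y,\ell)$ tends to zero as $\ell\to\infty$, uniformly along an exhaustion. The statement therefore passes to the weak limit. Item (a) follows at once, and (b) follows from (a) because there are countably many $K$.
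\end{proof}

\begin{Proposition}\label{prop:graft}
Let $K_1,\dots,K_k$ be disjoint finite connected sets with union $K$. Let $a_i\in K_i$, and let $T_i$ be the tree of $a_i$ in a given forest. Suppose the ray of $a_i$ avoids $K_j$ whenever $T_j\ne T_i$. Then the arrows in $K$ can be changed so that $K_i\subset T_i$ for all $i$. A vertex whose old ray first met $K$ in $K_i$ then lies in $T_i$, and a vertex whose old ray avoided $K$ keeps its tree.
\end{Proposition}
\begin{proof}
Call a vertex safe if its ray meets $K_j$ only when $T_j$ is its own tree. Each $a_i$ is safe. Treat $i=1,\dots,k$ in turn. Let $a$ be the last vertex of $K_i$ on the current ray of $a_i$, and direct the arrows of $K_i\setminus\{a\}$ towards $a$ along a spanning tree of $K_i$. This creates no cycle. Every vertex of $K_i$ is now safe and in $T_i$, and every vertex that was safe remains safe and keeps its tree. The last sentence of the statement holds because no arrow outside $K$ has changed.
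\end{proof}

\subsection{A zero-one law}
A measurable property of $k$-tuples of distinct trees is \textbf{stable} if finite modifications do not affect it. The following result is stated in \cite[Theorem 1.2]{H18} for unweighted graphs. We need it for networks, so we give a proof along the same lines.

\begin{Proposition}\label{prop:01}
If with positive probability some $k$-tuple of distinct trees has a given stable property, then a.s.\ all of them have it.
\end{Proposition}
\begin{proof}
Fix vertices $u_1,\dots,u_k$. Let $\cW$ be the event that their trees are distinct, and $\cA\subset\cW$ the event that these trees also have the property. Let $\cE$ be an event determined by the arrows in a finite set $K$ containing the $u_i$.

Fix a vertex $o$, and let $\F_\ell$ be the set of vertices on rays starting outside $B(o,\ell)$. These sets decrease to the empty set by (K1). The event that $\F_\ell$ has a given complement is determined by the arrows outside that complement. By (\ref{prop:gibbs}) we may therefore resample the arrows outside $\F_\ell$ by Wilson's algorithm rooted at $\F_\ell$. Do so beginning with walks $S^x$, $x\in K$, independent of $\F$. The result is a finite modification of $\F$ with the same law.

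Run also the algorithm rooted at infinity with the same walks. For a tuple $\mathbf x$ of $k$ distinct points of $K$, let $\cE_{\mathbf x}$ be the event that this second run satisfies $\cE$ and that, for each $i$, the ray of $u_i$ ends in an infinite branch drawn by $S^{x_i}$. Then $\sum_{\mathbf x}\Prob(\cE_{\mathbf x})=\Prob(\cE\cap\cW)$. The walks are transient and have finitely many pairwise intersections. So, a.s.\ for large $\ell$, the two runs give the same arrows in $K$ and stop the same walks on the same earlier branches. By stability,
\[
\Prob(\cE\cap\cA)=\sum_{\mathbf x}\Prob(\cE_{\mathbf x}\cap\cA_{\mathbf x,\ell})+o(1)\qquad(\ell\to\infty),
\]
where $\cA_{\mathbf x,\ell}$ is the event that the walks $S^{x_i}$ first hit $\F_\ell$ in distinct trees of $\F$ having the property.

Given $\F$, the hitting distributions of $\F_\ell$ from two fixed vertices approach each other in total variation. Otherwise a subsequential limit of hitting probabilities would be a non-constant bounded harmonic function. Approximate $\cE_{\mathbf x}$ by an event depending on finitely many steps of the walks, and apply the Markov property. This gives
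\[
\Prob(\cE\cap\cA)=q_\ell\,\Prob(\cE\cap\cW)+o(1),
\]
where $q_\ell$ is the probability of the analogue of $\cA_{\mathbf x,\ell}$ for $k$ independent walks from $o$. Let $q$ be a limit point of $(q_\ell)$; it depends neither on $\cE$ nor on the $u_i$. Since $\cE$ is arbitrary, $\mathbf 1_\cA=q\mathbf 1_\cW$ a.s. If $\Prob(\cA)>0$ for one choice of the $u_i$, then $q=1$.
\end{proof}

\section{Finite subgraphs of the component graph}\label{sec:sub}
In this section $\Gamma=\Gamma_d(\lambda)$ with $d\ge3$, so $\kappa=d-2$ and $\delta=d+2$.

\subsection{Joining finitely many walks}
\begin{Proposition}\label{prop:join}
Fix $m$ and $A\ge1$. Let $y_1,\dots,y_m$ have mutual $\rho$-distances in $[R,AR]$, with $R$ large, and let $S^i$ be independent walks from the $y_i$. Let $\cB$ be the event that every $S^i$ with $i\ge2$ hits $\LE(S^1)$. Let $Z$ consist of the vertices visited by $S^1$, and by the other walks up to these hitting times. Then, for every vertex $z$,
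\[
\Prob(\cB)\ge cR^{-\kappa(m-1)},\qquad \Prob(z\in Z\mid\cB)\le C\sum_ig(y_i,z).
\]
\end{Proposition}
\begin{proof}
\textsc{Lower bound.} Take $y_1=0$. Let $h(y)$ be the probability, given $S^1$, that an independent walk from $y$ hits $\LE(S^1)$. Let $\bar h$ be the average of $h$ over
\[
Q=\{(n,x): 2A^2R^2\le n\le3A^2R^2,\ \|x\|\le R\}.
\]
By Wilson's algorithm and (K3), $\E\bar h\ge cR^{-\kappa}$. By (K2), $G(y_i,y)\ge cR^{-d}$ for $y\in Q$. Let $t_0=\lceil C_0R^2\rceil$. If $C_0$ is large, Hoeffding's inequality for the drifted coordinate shows that the times $t\ge t_0$ contribute at most $Ce^{-cR^2}$ to $G(y_i,y)$. Since $h$ is superharmonic,
\[
h(y_i)\ge\frac1{t_0}\sum_{t<t_0}\sum_{y\in Q}p^t(y_i,y)h(y)\ge cR^{-d-2}\sum_{y\in Q}h(y)\ge c\bar h.
\]
Jensen's inequality now gives $\Prob(\cB)=\E\prod_{i\ge2}h(y_i)\ge c(\E\bar h)^{m-1}$.

\textsc{Upper bound.} We first note that
\[
\sum_ug(a,u)g(b,u)g(u,z)\le C\spr{ab}^{-\kappa}\big(g(a,z)+g(b,z)\big).
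\]
Indeed, by symmetry we may assume $\spr{bz}\ge\spr{ab}/2$. Then use $g(a,u)g(u,z)\le Cg(a,z)(g(a,u)+g(u,z))$ and (\ref{eq:gg}).

For vertices $s_1,s_2,\dots$ put $f_1=g(s_1,\cdot)$ and $f_k(z)=\sum_uf_{k-1}(u)g(s_k,u)g(u,z)$. Write $W_k=\{s_1,\dots,s_k\}$. Since $\spr{W_k}\le\spr{W_{k-1}}\spr{s_is_k}$ for all $i<k$, induction gives
\[
f_k(z)\le C\spr{W_k}^{-\kappa}\sum_{i\le k}g(s_i,z),\qquad
\sum_uf_{k-1}(u)g(s_k,u)\le C\spr{W_k}^{-\kappa}.
\]
On $\cB\cap\{z\in Z\}$, the walk $S^1$ visits the hitting points of the other walks in some order. Either $S^1$ also visits $z$, at some place in this order, or some other $S^i$ visits $z$ on the way to its hitting point. Sum over these possibilities and over the hitting points, using the Markov property, (K2) and the last display. We get
\[
\Prob(\cB,\,z\in Z)\le C\sum_{W',W''}\spr{W'}^{-\kappa}\spr{W''\cup\{z\}}^{-\kappa}\sum_{y\in W'}g(y,z),
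\]
where $(W',W'')$ runs over the splittings of $\{y_1,\dots,y_m\}$ with $W'\ne\varnothing$. In the first case $W''$ corresponds to the hitting points that come after $z$, and in the second $W'=\{y_i\}$.

Now $\spr{W'}\ge R^{|W'|-1}$. If $W''\neq\varnothing$, let $y''$ be its $\rho$-closest point to $z$. Then $\spr{W''\cup\{z\}}\ge cR^{|W''|-1}\spr{y''z}$. For $y\in W'$, one of $\spr{yz}$ and $\spr{y''z}$ is at least $R/2$, so
\[
g(y,z)\spr{y''z}^{-\kappa}\le CR^{-\kappa}\big(g(y,z)+g(y'',z)\big).
\]
Thus $\Prob(\cB,\,z\in Z)\le CR^{-\kappa(m-1)}\sum_ig(y_i,z)$, and we divide by $\Prob(\cB)$.
\end{proof}

\subsection{Cliques at prescribed places}
Let $V=\{1,\dots,k\}$ and let $L$ be a positive integer. Using three undrifted coordinates, with all the others equal to zero, define for $v\in V$
\[
K_v=\{(vL,t,0):0\le t\le kL\}\cup\{(t,vL,1):0\le t\le kL\},\qquad a_v=(vL,vL,0).
\]
The sets $K_v$ are connected, disjoint and pairwise adjacent. Also $a_v\in K_v$, and $\rho(a_v,K_u)\ge L$ for $u\ne v$.

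Given a finite family $(V_i)_{i\in I}$ with union $V$ and a configuration $x$, let $\cA(x)$ be the event that there are distinct trees $T_v$, $v\in V$, with $x_i+K_v\subset T_v$ whenever $v\in V_i$. On this event every $V_i$ gives a clique of $\cC_1$.

\begin{Proposition}\label{prop:first}
For every $A\ge1$ there is an $L$ such that, if $R$ is large and the $x_i$ have mutual $\rho$-distances in $[R,AR]$, then
$\Prob(\cA(x))\ge cR^{-\kappa(\sum_i|V_i|-|V|)}$.
\end{Proposition}
\begin{proof}
For each $v$ apply (\ref{prop:join}) to the points $x_i+a_v$ with $v\in V_i$, using independent walks. This gives events $\cB_v$ and sets $Z_v$, with constants that do not depend on $L$. The event $\bigcap_v\cB_v$ has probability at least of the claimed order. Condition on it, and let $R$ be large compared with $L$. For $u\ne v$, the sets $Z_u$ and $Z_v$ meet with probability at most $CL^{-\kappa}$, by (\ref{eq:gg}). Also $Z_v$ meets some $x_j+K_u$ with probability at most $CL^{-\kappa-1}$. Fix $L$ so that, with conditional probability at least $1/2$, none of these meetings occurs.

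Use the walks to start Wilson's algorithm, one $v$ after another. If no meeting occurs, the rays of the points $x_i+a_v$ stay in $Z_v$ and merge, and different $v$ give different trees. So (\ref{prop:graft}) applies to the sets $x_i+K_v$ and produces a forest in $\cA(x)$. By (\ref{prop:gibbs})(a) this costs only a constant factor in probability.
\end{proof}

\subsection{Second moments}
A \textbf{pattern} consists of a finite set $V$, a non-empty set $\partial V\subset V$, and a finite family $(V_X)_{X\in\cP}$ of non-empty subsets of $V$. For $\cQ\subseteq\cP$ define $w(\cQ)$ by (\ref{eq:w}). A \textbf{realisation} is an injection of $V$ into the set of trees that sends every $V_X$ to a clique of $\cC_1$. A partition of the edges of $H$ is a pattern, and its realisations are embeddings of $H$.

Fix a pattern with $\cP\ne\varnothing$ and $V=\partial V\cup V_\cP$, and write $w=w(\cP)$. We add pins to the index set $\cP$ in one of two ways:
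\begin{itemize}
\item a single pin $*$ at the origin, with $V_*=\partial V$; or
\item one pin for each $u\in\partial V$, with $V_u=\{u\}$, these pins being at mutual $\rho$-distances above $2^n$ and within $\rho$-distance $C2^n$ of the origin.
\end{itemize}
For each $X\in\cP$ choose a $\rho$-ball of radius $2^n$ within $\rho$-distance $C2^n$ of the origin. Take these balls at $\rho$-distance above $2^n$ from each other and from the pins. Fix $L$ by (\ref{prop:first}), and let $Y_n$ be $2^{nw}$ times the number of configurations, with each $x_X$ in its ball, for which $\cA(x)$ occurs.

\begin{Lemma}\label{lem:mom}
For large $n$,
\[
\E Y_n\ge c,\qquad \E Y_n^2\le C\sum_{\cQ_1\subseteq\dots\subseteq\cQ_n\subseteq\cP}2^{w(\cQ_1)+\dots+w(\cQ_n)}.
\]
With a single pin, also $\E Y_nY_{n'}\le C$ when $n'\ge n+C$.
\end{Lemma}
\begin{proof}
The first bound follows from (\ref{prop:first}), as there are $\asymp2^{n\delta|\cP|}$ configurations.

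Suppose $\cA(x)$ and $\cA(x')$ both occur. The two realisations agree on $\partial V$, and they may share some number $M$ of further trees. Take two copies of the pattern with common pins, and identify the elements sent to the same tree. There are boundedly many such gluings. For each, (\ref{prop:prod}) bounds the probability by $C\,\Pi(x,x')$, with $\Pi$ taken for the glued family. We apply (\ref{prop:power}), writing $X'$ for the second copy of $X$. The partition into singletons has cost $2w+\kappa M$.

Let both configurations have scale $n$. For $j<n$, the blocks of $\cR_j$ are singletons, except for pairs $\{X,X'\}$ with $X$ in some $\cQ\subseteq\cP$ that increases with $j$. Such a partition has cost
\[
2w+\kappa M-\sum_{X\in\cQ}\big(\kappa|V_X\cap V_{X'}|-\delta\big)
=2w-w(\cQ)+\kappa\Big(M+\sum_{X\in\cQ}|V_X\setminus V_{X'}|-|V_\cQ\setminus\partial V|\Big).
\]
The last bracket is non-negative, because an element of $V_\cQ\setminus\partial V$ is either one of the $M$ glued elements or lies in some $V_X\setminus V_{X'}$ with $X\in\cQ$. For $j\ge n+C$ the partition is trivial. This proves the second bound.

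Now take scales $n$ and $n'\ge n+C$, with a single pin. For $j<n$ all blocks are singletons, and the cost is at least $2w$. For $n+C\le j<n'$ the pin and the first copy form one block and the other blocks are singletons, so the cost is $w+\kappa M\ge w$. For $j\ge n'+C$ the partition is trivial. There are boundedly many profiles, and each contributes at most $C2^{-(n+n')w}$.
\end{proof}

\begin{Proposition}\label{prop:pattern}
If a pattern has $w(\cQ)\le0$ for all $\cQ\subseteq\cP$, then a.s.\ every injection of $\partial V$ into the set of trees extends to a realisation.
\end{Proposition}
\begin{proof}
We use induction on $|\cP|$. Elements outside $\partial V\cup V_\cP$ can be placed last, since there are infinitely many trees. So assume there are none, and that $\cP\ne\varnothing$.

Suppose $w(\cQ)=0$ for some non-empty proper $\cQ\subset\cP$. Realise $\cQ$ first, and then regard $\partial V\cup V_\cQ$ as the boundary. The new weight of $\cQ'\subseteq\cP\setminus\cQ$ is
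\begin{equation}\label{eq:rel}
w(\cQ\cup\cQ')-w(\cQ)\le0,
\end{equation}
so the induction hypothesis applies a second time.

Otherwise $w(\cQ)\le-1$ for all such $\cQ$. Use (\ref{lem:mom}) with a single pin. In the sum over chains, the repetitions of non-empty proper subfamilies give geometric series. The number of repetitions of $\varnothing$ takes at most $n+1$ values, and that of $\cP$ is then determined. Hence $\E Y_n^2\le Cn$. Using the Cauchy--Schwarz inequality for nearby scales, we see that $Y_m+\dots+Y_{2m}$ has mean at least $cm$ and second moment at most $Cm^2$. So it is positive with probability at least $c$.

With positive probability, therefore, $Y_n>0$ for infinitely many $n$. The trees of the points $a_u$, $u\in\partial V$, are then distinct and have the following property: for every finite set $K$, they extend to a realisation in which all the required adjacencies occur outside $K$. This property is stable, and (\ref{prop:01}) finishes the proof.
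\end{proof}

\subsection{Statement and proof of the theorem}
\begin{Theorem}\label{thm:sub}
Let $\Gamma=\Gamma_d(\lambda)$ with $d\ge3$, let $r\ge1$, and write $\alpha=\alpha(H)$.
\begin{enumerate}
\item If $\alpha=0$, then a.s.\ every injection of $\partial V$ into the set of trees extends to an embedding of $H$ in $\cC_r$.
\item Let $\alpha>0$ and $A\ge1$. Let the points $b_u$, $u\in\partial V$, have mutual $\rho$-distances in $[R,AR]$, with $R$ large. The probability $P$ that some embedding of $H$ in $\cC_r$ sends each $u\in\partial V$ to the tree of $b_u$ satisfies
\[
cR^{-\alpha}\le P\le CR^{-\alpha}(\log R)^C.
\]
If $H$ has no cycles, the logarithmic factor can be omitted. Almost surely, some injection of $\partial V$ does not extend.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $\cP$ attain the minimum defining $\alpha$. Item (a) is (\ref{prop:pattern}) for $\cP$. If $|\partial V|=1$, putting all edges in one block shows that $\alpha=0$, so in (b) we have $|\partial V|\ge2$.

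\textsc{Lower bound.} Take a minimal $\cQ\subseteq\cP$ with $w(\cQ)=\alpha$. Translate one $b_u$ to the origin. Apply (\ref{lem:mom}) to the pattern $\cQ$, with pins at the points $b_u-a_u$ and with $R/4\le2^n<R/2$. Proper subfamilies of $\cQ$ have weight at most $\alpha-1$, so $\E Y_n^2\le C2^{n\alpha}$. Hence $\Prob(Y_n>0)\ge cR^{-\alpha}$. Since $w(\cQ)$ is maximal, (\ref{eq:rel}) holds, and by (\ref{prop:pattern}) every realisation of $\cQ$ a.s.\ extends to one of $\cP$.

\textsc{Upper bound.} For a set $E$ of edges, let $\hat w(E)$ be the least weight of a partition of $E$, and put $\beta=\max_E\hat w(E)$. In a partition of least weight, every subfamily is a partition of least weight of its own union. Therefore $\beta\ge\alpha$. Fix a minimal $E$ with $\hat w(E)=\beta$.

Take $I=E\sqcup\partial V$. Let $V_e$ be the set of endpoints of the edge $e$, and pin each $u\in\partial V$ at $b_u$ with $V_u=\{u\}$. An embedding provides, for each $e\in E$, a point $x_e$ within distance $r$ of both its trees. So $P\le C\sum_x\Pi(x)$ by (\ref{prop:prod}). We bound the costs in two ranges.

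If $2^j<R/|I|$, the pins lie in different blocks. Charge one unit of $|V|$ to each pin. A block consisting of a pin $u$ and a non-empty set $X$ of edges then contributes $\kappa|V_X\cup\{u\}|-\kappa>\kappa|V_X|-\delta$, and a lone pin contributes nothing. So the cost is at least the weight of the induced partition of $E$, and hence at least $\beta$.

If $2^j\ge AR$, the pins lie in one block, together with some set $E'$ of edges. If the partition is non-trivial, then $E'\ne E$. Let $\cQ$ consist of the other blocks, and let $\cQ'$ be a partition of $E'$ of least weight. The cost equals
\[
w(\cQ\cup\cQ')-w(\cQ')\ge\hat w(E)-\hat w(E')\ge1.
\]

Boundedly many $j$ lie between the two ranges. The first range has at most $(\log R)^C$ profiles, and the second gives geometric series. Thus (\ref{prop:power}) yields $P\le CR^{-\beta}(\log R)^C$.

If $H$ has no cycles, every set $X$ of at least two edges satisfies
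\begin{equation}\label{eq:acyclic}
\kappa|V_X|-\delta\ge\kappa|X|-4>|X|(2\kappa-\delta).
\end{equation}
So in the first range only the partition into singletons can cost less than $\beta+1$, and the logarithm disappears. Finally, as $R\to\infty$ we have $P\to0$, while the trees of the $b_u$ are distinct with probability tending to one. This gives the last assertion.
\end{proof}

For graphs with cycles we do not determine the power of the logarithm.

\begin{Corollary}
Let $d\ge3$ and $k\ge1$.
\begin{enumerate}
\item If $4k\ge d-2$, then a.s.\ $D(z,z')\le k$ for all $z,z'$. Otherwise $\Prob(D(z,z')\le k)\asymp\spr{zz'}^{4k-(d-2)}$. In particular $\max D=\lceil(d-2)/4\rceil$ a.s.
\item Almost surely, every $k$ trees have a common neighbour if and only if $k(d-6)\le d-2$.
\end{enumerate}
\end{Corollary}
\begin{proof}
By (\ref{eq:acyclic}), for a path or a star the partition into single edges has the least weight. For a path with its endpoints as boundary this weight is $\kappa-4k$, and proper subfamilies have weight at most zero. So $\alpha=\max(0,\kappa-4k)$. For a star with its $k$ leaves as boundary, $j\ge1$ single edges have weight $j(\kappa-4)-\kappa$. So $\alpha=\max(0,k(\kappa-4)-\kappa)$.
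\end{proof}

\section{Rigidity of the component graph}\label{sec:rigid}
In this section $\Gamma$ is of either type, $\delta\ge9$, and $\cC=\cC_r$ for a fixed $r$. Let $\Near_s(T,T')$ be the set of vertices within distance $s$ of both $T$ and $T'$. A finite graph is \textbf{$m$-connected} if it has more than $m$ vertices and stays connected when fewer than $m$ of them are deleted.

\subsection{Highly connected subgraphs}
\begin{Proposition}\label{prop:finite}
The following hold almost surely.
\begin{enumerate}
\item $\Near_s(T,T')$ is finite for all $s$ and all trees $T\ne T'$.
\item For every tree there is another tree not adjacent to it.
\item A finite $160$-connected graph $H$ has only finitely many embeddings in $\cC$ with prescribed values at two distinct vertices.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $T,T'$ be the trees of fixed vertices $z,z'$. By (\ref{prop:prod}) and (\ref{eq:conv}),
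\[
\E\big[|\Near_s(T,T')|;\ T\ne T'\big]\le C\spr{zz'}^{8-\delta}.
\]
This gives (a). Letting $z'\to\infty$ and using (K3) gives (b).

For (c), we count embeddings that send $u,u'$ to $T,T'$. Index by the edges of $H$, and add a pin $*$ at $z$ with $V_*=\{u,u'\}$. By (\ref{prop:prod}) the expected number of embeddings is at most $\sum_x\Pi(x)$ times a factor depending on $z,z'$. By (\ref{prop:power}) it suffices to show that every non-trivial partition has positive cost.

Such a partition gives sets $U_1,\dots,U_t$ of vertices of $H$, with $t\ge2$. Each has at least two elements, and every edge lies inside one of them. Let $m(v)$ be the number of these sets containing $v$. Since $\delta/\kappa\le9/5$, it is enough to prove
\[
\sum_v(m(v)-1)>\tfrac95(t-1).
\]
Call a set small if it has at most $17$ elements, and large otherwise. Call $v$ shared if $m(v)\ge2$. Let each shared vertex pay $9/10$ to every small set containing it and $1/10$ to every large one. If it lies in $s$ small and $l$ large sets, it pays at most $m(v)-1$ provided $s+9l\ge10$. This is clear if $l\ge1$. If $l=0$, then $16s\ge\deg v\ge160$.

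Every vertex of a small set is shared, so a small set receives at least $9/5$. In a large set that is not the whole vertex set, either all vertices are shared or the shared ones separate $H$. It therefore has at least $18$ shared vertices and also receives at least $9/5$. If two of the sets are the whole vertex set, every vertex is shared. So at most one set receives less than $9/5$. That set is the whole vertex set, and it receives a positive amount. The inequality follows.
\end{proof}

The next lemma is Mader's argument \cite{Ma}, with cliques in place of edges.
\begin{Lemma}\label{lem:mader}
Let $m\ge1$. Among any $2^{m+1}|S_0|$ distinct cliques on a non-empty finite set $S_0$, there are some whose union is $m$-connected.
\end{Lemma}
\begin{proof}
Let $e(S)\le2^{|S|}$ count the given cliques inside $S$. The conditions $|S|>m$ and $e(S)>2^{m+1}(|S|-m)$ hold for $S_0$. Take a minimal $S$ satisfying them; then $|S|\ge m+2$. Suppose the graph on $S$ formed by these $e(S)$ cliques is not $m$-connected. Enlarging a separator, we write $S=S_1\cup S_2$ with $|S_1\cap S_2|=m$ and $m<|S_i|<|S|$, so that each of the cliques lies in $S_1$ or in $S_2$. By minimality, $e(S)\le e(S_1)+e(S_2)\le2^{m+1}(|S|-m)$, a contradiction.
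\end{proof}

An \textbf{$n$-web} is a finite $n$-connected graph that is a union of cliques on $n$ vertices.
\begin{Proposition}\label{prop:web}
Almost surely, for every $n\ge2$, any $n$ trees lie in an $n$-web contained in $\cC$.
\end{Proposition}
\begin{proof}
Call $n$ distinct trees good if, for every finite set $E_0$ of edges of $\cC$, they lie in an $n$-web of $\cC$ that avoids $E_0$. This is a stable property. By (\ref{prop:01}) it suffices to reach a contradiction from the assumption that a.s.\ no $n$ trees are good.

Call a vertex $x$ of $\Gamma$ $\ell$-bad if $\cC$ has an $n$-clique $Q_x$ and a finite set $E_x$ of edges, including those of $Q_x$, such that
\begin{itemize}
\item no $n$-web avoiding $E_x$ contains the vertices of $Q_x$;
\item $\Near_r(T,T')\subset B(x,\ell)$ for every edge $TT'$ in $E_x$.
\end{itemize}
The complete graph with one boundary vertex has $\alpha=0$. So $\cC$ contains $n$-cliques, by Theorem (\ref{thm:sub}) in type (A) and by \cite[Theorem 1.4]{HP} in type (B). By our assumption and (\ref{prop:finite})(a), we can fix $\ell$ so that each vertex is $\ell$-bad with probability at least $1/2$.

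Let $W$ belong to a F\o lner sequence. It contains at least $c|W|$ vertices at mutual distances above $2\ell$, and with positive probability at least half of these are $\ell$-bad. Their sets $E_x$ are pairwise disjoint. Every tree in one of their cliques meets the $\ell$-neighbourhood of $W$ and, being infinite, also meets the boundary of that neighbourhood. So there are only $o(|W|)$ such trees.

When $W$ is large, (\ref{lem:mader}) gives some of the cliques $Q_x$ whose union is $\big(n+\binom n2\big)$-connected. Delete the edges of one of them, $Q_x$. What remains is $n$-connected, has the same vertices, and is the union of the other cliques. It is an $n$-web avoiding $E_x$, a contradiction.
\end{proof}

\subsection{Comparing infinite degrees}
Call an infinite graph \textbf{tame} if it has the properties stated for $\cC$ in (\ref{prop:finite})(c) and (\ref{prop:web}). For a set $E$ of pairs of vertices, $\cH\sd E$ is the graph obtained from $\cH$ by exchanging edges and non-edges on $E$.

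\begin{Proposition}\label{prop:index}
Let $\cH$ be tame, let $E$ be finite, and let $\psi:\cH\to\cH\sd E$ be an isomorphism fixing three distinct vertices $v_1,v_2,v_3$. Suppose no pair in $E$ contains $v_2$ or $v_3$. Then, in passing from $\cH$ to $\cH\sd E$, the vertex $v_1$ gains as many neighbours as it loses.
\end{Proposition}
\begin{proof}
We first show that all orbits of $\psi$ are finite. Let $O=\bigcup_{j\in\Z}\psi^j(E)$. Deleting the pairs in $O$ from $\cH$ or from $\cH\sd E$ leaves the same graph, and $\psi$ is an automorphism of it. Let $Z$ be the union of the finite orbits that meet a pair in $E$. It is finite and contains neither $v_2$ nor $v_3$. Both members of a pair of $O$ disjoint from $Z$ have infinite orbits, so each vertex lies in at most $2|E|$ such pairs.

Let $y\notin Z$. Take an $n$-web containing $v_2,v_3,y$, with $n\ge|Z|+4|E|+163$. Delete from it the vertices in $Z$ and the edges in $O$, and call the result $H$. We claim that $H$ is $160$-connected. Deleting $Z$ and at most $159$ other vertices leaves the web connected, and leaves at least $4|E|+3$ vertices in each of its cliques. Any two of these are joined through a third by two edges outside $O$. This proves the claim.

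The restrictions to $H$ of the powers $\psi^j$ are embeddings in $\cH$ that fix $v_2$ and $v_3$. There are finitely many such embeddings, so the orbit of $y$ is finite.

Now choose a finite $\psi$-invariant set containing $v_1$ and all members of pairs in $E$. The two graphs induce finite graphs on it, and $\psi$ is an isomorphism between them. So $v_1$ has the same degree in both.
\end{proof}

\subsection{Raising the degree of one tree}
Let $\ell$ be a positive integer, and let $\ell'$ be a positive integer or $\infty$. A vertex $x$ is an \textbf{$(\ell,\ell')$-pivot} for a tree $T$ if
\begin{itemize}
\item $x\notin T$, $x$ has a neighbour in $T$, and $\past(x)\subset B(x,\ell)$;
\item $\past(x)$ is within distance $r$ of a tree $T'$ that is neither equal nor adjacent to $T$, and that satisfies $\Near_{2\ell+r+1}(T,T')\subset B(x,\ell')$.
\end{itemize}
Turning the arrow of a pivot into $T$ makes $T'$ a new neighbour of $T$.

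\begin{Lemma}\label{lem:pivot}
Almost surely, every tree has infinitely many $(\ell,\ell')$-pivots for some finite $\ell$ and $\ell'$.
\end{Lemma}
\begin{proof}
For all $\ell$ and $\ell'\le\infty$, a.s.\ every tree has either no $(\ell,\ell')$-pivots or infinitely many. Otherwise, let each vertex of a tree with a finite non-empty set of pivots divide a unit mass among them. A pivot then receives infinite mass, contrary to the mass-transport principle. By (\ref{prop:gibbs})(b), the same alternative holds in all finite modifications of $\F$.

A finite modification changes the set of $(\ell,\infty)$-pivots of $T$ by a finite set. Indeed, suppose $B(x,\ell+r)$ avoids the past of the modified set. The status of $x$ can then change only if $x\in\Near_{\ell+r}(T,T')$ for one of the finitely many $T'$ whose adjacency to $T$ has changed. These sets are finite by (\ref{prop:finite})(a).

It therefore suffices to produce one $(\ell,\infty)$-pivot for $T$, for some $\ell$, in some finite modification. For then $T$ has one in $\F$, which is an $(\ell,\ell')$-pivot for a finite $\ell'$, and the alternative applies again.

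By (\ref{prop:finite})(b), take $T'\ne T$ not adjacent to $T$, and a path in $\Gamma$ from $T$ to $T'$. As long as the two trees are not adjacent, take the first vertex $x$ of the path outside $T$ and turn its arrow to its predecessor. This moves $\past(x)$ into $T$ and leaves $T'$ unchanged. After finitely many moves the trees are adjacent. Just before the last move, $x$ was a pivot.
\end{proof}

\begin{Proposition}\label{prop:raise}
Let $z_1,\dots,z_k$ be vertices and let $\cE$ be an event of positive probability. Then $\cE$ contains a forest and a finite modification of it with the following properties. Each $z_i$ keeps its tree $T_i$. The tree $T_1$ gains at least one neighbour in $\cC$ and loses none. No edge of $\cC$ at a tree $T_i\ne T_1$ changes.
\end{Proposition}
\begin{proof}
For any finite $\ell,\ell'$, the vertices of $\Gamma$ can be divided into finitely many classes within which all distances exceed $\ell'+2\ell+r+1$. By (\ref{lem:pivot}) we can fix $\ell$, $\ell'$ and one class $\Lambda$ so that, with positive probability, $\cE$ occurs and $\Lambda$ contains infinitely many $(\ell,\ell')$-pivots for $T_1$. Remove from $\Lambda$ the points within distance $\ell$ of the $z_i$.

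\textsc{A product structure.} Let $U=\{x\in\Lambda:\past(x)\subset B(x,\ell)\}$. Whether $x\in U$, and if so its past, is determined by the arrows in $B(x,\ell+1)\setminus\{x\}$, and hence by the arrows outside $\Lambda$. Let $\mathscr G$ be generated by these arrows together with those in $\Lambda\setminus U$. Apply (\ref{prop:gibbs}) with $K=\{x\}$. Given all other arrows, the arrow $\xi_x$ at $x\in U$ has law $p(x,\cdot)$ conditioned to point outside $\past(x)$. This law is $\mathscr G$-measurable. So, given $\mathscr G$, the variables $(\xi_x)_{x\in U}$ are independent, and each permitted value has probability at least $p_*$.

Call the part of a tree outside $\bigcup_{x\in U}\past(x)$ its core. The cores are determined by $\mathscr G$, and each $z_i$ lies in one. For $x\in U$, the set $B(x,\ell+r)\setminus\past(x)$ consists of core vertices. For any choice of $\xi$, the set $\past(x)$ joins the tree whose core contains $\xi_x$. In particular, every vertex of a tree is within distance $\ell+1$ of its core.

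\textsc{Switches.} Call $x\in U$ a switch if there are permitted values $a,b$ of $\xi_x$, with $b$ in the core of $T_1$ and $a$ outside it, and a tree $T'\neq T_1$, such that the following holds whatever the other coordinates of $\xi$ are: $T'$ is adjacent to $T_1$ when $\xi_x=b$, and is not when $\xi_x=a$. The set of switches is $\mathscr G$-measurable.

Every $(\ell,\ell')$-pivot $x\in\Lambda$ for $T_1$ is a switch. Take for $a$ its actual arrow, for $b$ a neighbour in $T_1$, and for $T'$ the tree in the definition of a pivot. The core of $T'$ is within distance $r$ of $\past(x)$, which settles the case $\xi_x=b$. Suppose $T_1$ and $T'$ were adjacent for some $\xi$ with $\xi_x=a$. They are not adjacent in the actual forest, so the adjacency would use a vertex of $\past(y)$ for some $y\in U\setminus\{x\}$. Then $y$ is within distance $2\ell+r+1$ of both cores. So $y\in B(x,\ell')$, contrary to the choice of $\Lambda$.

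Changing a switch from $a$ to $b$ gives $T_1$ a new neighbour. It removes none, since the only tree that shrinks is that of $a$, and $a$ is adjacent to $x$. The change affects only edges between trees whose cores meet $B(x,\ell+r)$. By (\ref{prop:finite})(a), for all but finitely many switches these trees include no $T_i\ne T_1$.

\textsc{A distant switch.} Fix a value of $\mathscr G$ for which there are infinitely many such switches and $\cE$ has conditional probability $q>0$. Approximate $\cE$ within $\varepsilon$, in the conditional law, by an event $\cE'$ depending on finitely many coordinates. Choose one of the switches outside these coordinates, and let $\xi^a,\xi^b$ be $\xi$ with that switch set to $a,b$. Then
\[
\Prob(\xi\in\cE',\ \xi^a\notin\cE\mid\mathscr G)\le\varepsilon/p_*,
\]
and likewise for $\xi^b$. If $\varepsilon(1+2/p_*)<q$, there is a $\xi$ for which both $\xi^a$ and $\xi^b$ lie in $\cE$.
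\end{proof}

\subsection{Statement and proof of the theorem}
\begin{Theorem}\label{thm:rigid}
Let $\Gamma$ be $\Gamma_d(\lambda)$ with $d\ge7$, or of type {\normalfont(B)} with $\delta\ge9$, and let $r\ge1$.
\begin{enumerate}
\item Almost surely, the identity is the only permutation of the trees that preserves adjacency and non-adjacency in $\cC_r$ for all but finitely many pairs. In particular, $\cC_r$ has no non-trivial automorphism.
\item For every graph $\cH_0$, the probability that $\cC_r$ is isomorphic to $\cH_0$ is zero.
\end{enumerate}
\end{Theorem}
\begin{proof}
Events asserting the existence of an isomorphism are analytic. They are therefore measurable for the completed law, and contain Borel events of the same probability.

(a) Suppose that with positive probability there are a finite set $E_0$ and an isomorphism $\varphi:\cC\to\cC\sd E_0$ other than the identity. Choose $T_1$ with $\varphi T_1\ne T_1$, and distinct $T_2,T_3\notin\{T_1,\varphi^{-1}T_1\}$. Specify the trees $T_i$ and $\varphi T_i$, and the pairs in $E_0$, by naming a vertex in each tree involved. There are countably many such lists. So for one fixed list, the event $\cE$ that $\cC$ is tame and that such a $\varphi$ exists has positive probability.

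Apply (\ref{prop:raise}) to $\cE$ and the named vertices. We obtain tame graphs $\cH$ and $\cH\sd E$, with $E$ finite, and isomorphisms
\[
\varphi:\cH\to\cH\sd E_0,\qquad \varphi':\cH\sd E\to\cH\sd E\sd E_0
\]
that agree on $T_1,T_2,T_3$. The neighbourhood of $T_1$ is strictly larger in $\cH\sd E$ than in $\cH$. No pair in $E$ contains $T_2$, $T_3$ or any $\varphi T_i$.

Then $\psi=\varphi^{-1}\varphi'$ is an isomorphism from $\cH\sd E$ to $\cH\sd\varphi^{-1}(E)$ that fixes $T_1,T_2,T_3$. No pair in $\varphi^{-1}(E)$ contains any $T_i$. So these two graphs have the same edges at $T_2$ and $T_3$, while $T_1$ loses a neighbour and gains none. This contradicts (\ref{prop:index}).

(b) Otherwise $\cH_0$ is countable, and we can fix three vertices of $\Gamma$ and three of $\cH_0$ so that the following event has positive probability: $\cC$ is tame, the three vertices of $\Gamma$ lie in distinct trees $T_1,T_2,T_3$, and some isomorphism $\cC\to\cH_0$ sends these to the chosen vertices. Proposition (\ref{prop:raise}) gives $\cH$ and $E$ as before, with isomorphisms $\varphi:\cH\to\cH_0$ and $\varphi':\cH\sd E\to\cH_0$ that agree on the $T_i$. Then $\varphi^{-1}\varphi':\cH\sd E\to\cH$ contradicts (\ref{prop:index}).
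\end{proof}

\section{A first-order property not determined by the dimension}\label{sec:tri}
\begin{Theorem}\label{thm:tri}
Let $\Gamma$ be $\Gamma_d(\lambda)$ with $d\ge11$, or the nearest-neighbour lattice $\Z^\delta$ with $\delta\ge13$. Almost surely,
\begin{enumerate}
\item every edge of $\cC_2$ lies in a triangle;
\item some edge of $\cC_1$ lies in no triangle.
\end{enumerate}
If instead points of $\Z^\delta$ are joined whenever their $\ell^\infty$-distance is one, then a.s.\ every edge of $\cC_1$ lies in a triangle.
\end{Theorem}
\begin{proof}
(a) If $T$ and $T'$ are at distance exactly two, the middle vertex of a shortest path lies in a third tree adjacent to both. Suppose they are at distance one. The set $J$ of lattice edges between them is finite by (\ref{prop:finite})(a). Take an edge of $J$, follow the rays of its endpoints out of a box containing $J$, and join them outside the box. This closed path uses exactly one edge of $J$. Unit squares generate the cycle space modulo two, so some unit square contains an odd number of edges of $J$. That square meets $T$, $T'$ and a third tree, and it has diameter two.

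For the $\ell^\infty$-lattice, triangles generate the cycle space, and the same argument proves the last assertion of the theorem.

(b) We extend two distant trees along a line until they touch, and wrap the two halves of the line in two further trees. Let $e_1,e_2$ be undrifted coordinate vectors, and let $\Sigma$ be the set of lattice vectors $y\perp e_1$ with $\|y\|_\infty=1$. For integers $2\le M\le L$, and with intervals denoting sets of integers, put
\begin{align*}
K_1&=[-L-M,0]e_1, & a_1&=-(L+M)e_1,\\
K_2&=[1,L+M]e_1, & a_2&=(L+M)e_1,\\
K_3&=([-L,0]e_1+\Sigma)\cup[1,L]e_2, & a_3&=Le_2,\\
K_4&=([1,L]e_1+\Sigma)\cup(e_1-[1,L]e_2), & a_4&=e_1-Le_2.
\end{align*}
The sets $K_i$ are disjoint and connected. Let $T_i$ be the tree of $a_i$. For $i=1,2$, let $X_i$ consist of the $M$ points $te_1\in K_i$ with $|t|>L$. Let $\cN_i$ be the set of trees equal or adjacent in $\cC_1$ to a tree meeting $X_i$. Consider the following conditions.
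\begin{enumerate}
\item[(i)] The $T_i$ are distinct, and the ray of $a_i$ avoids $K_j$ for $j\ne i$.
\item[(ii)] $\cN_1\cap\cN_2=\varnothing$.
\item[(iii)] No tree of $\cN_1$ meets $K_2\cup K_4$, and no tree of $\cN_2$ meets $K_1\cup K_3$.
\end{enumerate}
By (K2) and (K3), (i) fails with probability at most $CM^{-\kappa}$. Since $\kappa\ge9$, (\ref{prop:prod}) and (\ref{eq:conv}) give $\Prob(D(z,z')\le k)\le C\spr{zz'}^{4k-\kappa}$ for $k\le2$. So (ii) and (iii) fail with probabilities at most $CM^2L^{8-\kappa}$ and $CML^{5-\kappa}$. Choose $M$ and then $L$ so large that all three conditions hold with positive probability.

On this event apply (\ref{prop:graft}). Every neighbour of a vertex of $K_1\setminus X_1$ lies in $K_1\cup K_2\cup K_3$. Hence each vertex of the new $T_1$ either lies in $K_1\setminus X_1$ or belonged to an old tree meeting $X_1$. A neighbour of a vertex of the first kind now lies in $T_1$, $T_2$ or $T_3$. A neighbour of a vertex of the second kind belonged to a tree of $\cN_1$. By (iii), it has kept that tree or moved to $T_1$ or $T_3$.

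So the neighbours of the new $T_1$, other than $T_2$, lie in $\cN_1\cup\{T_3\}$. Likewise the neighbours of the new $T_2$, other than $T_1$, lie in $\cN_2\cup\{T_4\}$. These two sets are disjoint by (i)--(iii). The lattice edge from $0$ to $e_1$ makes $T_1$ and $T_2$ adjacent, so $T_1T_2$ is an edge in no triangle.

By (\ref{prop:gibbs})(a), such an edge exists with positive probability. The forest is tail trivial \cite[Theorem 8.3]{BLPS}, and hence ergodic under translations. The probability is therefore one.
\end{proof}

\end{document}
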